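\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mr}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\data}{\operatorname{data}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
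\title[Potential estimates for parabolic multi-phase systems]{Gradient potential estimates for parabolic multi-phase systems with measure data: the degenerate case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 35B65; Secondary 35K65, 35K55, 35R06, 31C45}
\keywords{Parabolic multi-phase systems, measure data, Riesz potentials, Lipschitz truncation, gradient continuity}

\begin{abstract}
We bound the spatial gradient of solutions to degenerate parabolic multi-phase systems with measure data pointwise by the caloric Riesz potential of the measure. The gap conditions that we require are optimal up to the endpoint. We also prove existence of solutions and a potential criterion for gradient continuity. The proofs rest on a Lipschitz truncation in the phase-dependent geometry that Kim, Oh and Sen \cite{KOS} used for energy estimates.
\end{abstract}
\maketitle

\section{\bf Introduction}
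The subject of this paper is the gradient of solutions to parabolic multi-phase systems with measure data, whose model is
\begin{equation}\label{model}
u_t-\dv\big(|\nabla u|^{p-2}\nabla u+a(z)|\nabla u|^{q-2}\nabla u+b(z)|\nabla u|^{s-2}\nabla u\big)=\mu\quad\text{in }\Omega_T .
\end{equation}
Here $\Omega_T=\Omega\times(0,T)$ with $\Omega\subset\mr^n$ bounded and open, $n\ge2$, and $2\le p\le q\le s$. The unknown $u$ and the finite measure $\mu$ take values in $\mr^N$, $N\geq1$. The coefficients $a\in C^{\alpha,\alpha/2}(\Omega_T)$ and $b\in C^{\beta,\beta/2}(\Omega_T)$, with $\alpha,\beta\in(0,1]$, are bounded and nonnegative. We show that $\nabla u$ is controlled pointwise by a linear Riesz potential of $\mu$, and we determine how far $q$ and $s$ may be from $p$ for this to hold.

Our tool is the Lipschitz truncation. It goes back to Acerbi-Fusco \cite{AF} in the stationary case and to Kinnunen-Lewis \cite{KL} in the parabolic case. Kim-Kinnunen-S\"arki\"o \cite{KKS} adapted it to two phases, and Kim-Oh-Sen \cite{KOS} to \eqref{model}. Their idea is to truncate at a fixed level $\Lambda$ of the energy density $H$. Near a point $z$ the gradient is cut at the height $\lambda_z$ with $H(z,\lambda_z)=\Lambda$, and a Whitney cylinder of radius $r$ has time length comparable to $\lambda_z^2r^2/\Lambda$. In those papers this gives energy estimates for solutions of finite energy. We use it for solutions whose energy may be infinite.

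We work with a larger class of systems than \eqref{model}. Fix $L\ge2$ and exponents
\begin{equation}\label{ps}
2\le p\le s<p+\frac pn .
\end{equation}
Let $\cG$ be the set of functions $g\in C([0,\infty))\cap C^{1,1}_{\loc}((0,\infty))$ that vanish exactly at $0$ and satisfy
\begin{equation}\label{classG}
p-1\le\frac{\tau g'(\tau)}{g(\tau)}\le s-1,\qquad \tau^2|g''(\tau)|\le Lg(\tau),\qquad \frac1L\le g(1)\le L .
\end{equation}
Let $g(z,\tau)$ be measurable in $z$, with $g(z,\cdot)\in\cG$ for every $z\in\Omega_T$. We consider
\begin{equation}\label{system}
u_t-\dv\cA(z,\nabla u)=\mu\quad\text{in }\Omega_T,\qquad \cA(z,\xi)=g(z,|\xi|)\frac{\xi}{|\xi|},
\end{equation}
and write $H(z,\tau)=\tau g(z,\tau)$. The system \eqref{model} corresponds to
\begin{equation}\label{gmodel}
g(z,\tau)=\tau^{p-1}+a(z)\tau^{q-1}+b(z)\tau^{s-1},\qquad L=s^2+\|a\|_\infty+\|b\|_\infty .
\end{equation}

\begin{definition}\label{def:adm}
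Let $u\in L^1_{\loc}(0,T;W^{1,1}_{\loc}(\Omega,\mr^N))$ with $g(z,|\nabla u|)\in L^1_{\loc}(\Omega_T)$ solve \eqref{system} in the sense of distributions. We call $u$ an \emph{admissible solution} if
\begin{equation}\label{adm}
\begin{aligned}
\int\varphi'(|u-y|)H(z,|\nabla u|)\eta\,dz&\le\int\big[\Phi(|u-y|)\eta_t+\varphi(|u-y|)g(z,|\nabla u|)|\nabla\eta|\big]\,dz\\
&\quad+\|\varphi\|_\infty\int\eta\,d|\mu|
\end{aligned}
\end{equation}
for all $y\in\mr^N$, all $0\le\eta\in C_0^\infty(\Omega_T)$, and all bounded, concave, nondecreasing $\varphi\in C^1([0,\infty))$ with $\varphi(0)=0$. Here $\Phi(\tau)=\int_0^\tau\varphi$.
\end{definition}

Formally, \eqref{adm} results from testing with $\eta\varphi(|u-y|)(u-y)/|u-y|$. Some restriction on distributional solutions is needed already for the $p$-Laplace equation, see \cite{CT}. The class contains the usual weak solutions (Lemma \ref{lem:weak}). It is also closed under the limits by which solutions to measure data problems are constructed (Proposition \ref{prop:comp}).

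Stationary problems with several phases originate in the work of Zhikov \cite{Zh}, and their regularity theory was developed in \cite{CM,BCM,DO}. Pointwise gradient estimates for $p$-Laplace type equations with measure data were proved by Duzaar-Mingione \cite{DM} with Wolff potentials and by Kuusi-Mingione \cite{KM13} with linear Riesz potentials. The latter estimate was extended to the $p$-Laplace system in \cite{KM18}, and to autonomous systems with Orlicz growth by Chlebicka-Kim-Weidner \cite{CKW}. For elliptic double phase equations with measure data, gradient estimates appear in \cite{SY,SYZ}, and Baroni \cite{Bar} has recently obtained Riesz potential bounds and a continuity criterion. That work concerns a single stationary equation.

In the parabolic case, Riesz potential estimates for scalar equations with $p$-growth are due to Kuusi-Mingione \cite{KM14,KMsing} and Dong-Zhu \cite{DZ}. Gradient continuity for the parabolic $p$-Laplace system with data in a Lorentz space was proved in \cite{KMb}. For parabolic problems with several phases, higher integrability was established in \cite{KKM,KO24} and energy estimates in \cite{KKS,KOS}, under the conditions
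\begin{equation}\label{gapKOS}
q\le p+\frac{2\alpha}{n+2},\qquad s\le p+\frac{2\beta}{n+2}.
\end{equation}
Gap conditions that improve with the integrability of $u$ are studied in \cite{KO26}, and gradient bounds for coefficients depending only on time in \cite{Oh}. To our knowledge, no pointwise gradient estimate with measure data was known for parabolic problems with phase transitions, even for one equation with two phases.

Our goal is to prove such an estimate. For $z_0=(x_0,t_0)$ and $r,\lambda>0$, let $Q_r(z_0)=B_r(x_0)\times(t_0-r^2,t_0+r^2)$ and
\[
Q_r^\lambda(z_0)=B_r(x_0)\times I_r^\lambda,\qquad I_r^\lambda=\Big(t_0-\frac{\lambda^2r^2}{H(z_0,\lambda)},\,t_0+\frac{\lambda^2r^2}{H(z_0,\lambda)}\Big).
\]
The standard and the intrinsic Riesz potentials are
\[
\bI^\mu(z_0,r)=\int_0^r\frac{|\mu|(Q_\rho(z_0))}{\rho^{n+1}}\frac{d\rho}\rho,\qquad
\bI_\lambda^\mu(z_0,r)=\int_0^r\frac{|\mu|(Q^\lambda_\rho(z_0))}{\rho^{n+1}}\frac{d\rho}\rho .
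\]
The variation of the phases at height $\lambda$ is measured by
\[
\bD_\lambda(z_0,r)=\int_0^r\ \sup_{z\in Q_\rho^\lambda(z_0)}\ \sup_{\tau\ge0}\ \frac{|g(z,\lambda\tau)-g(z_0,\lambda\tau)|}{g(z_0,\lambda)(1+\tau)^s}\ \frac{d\rho}\rho .
\]
We write $\data=(n,N,p,s,L)$. The main results are the following.

\begin{theorem}\label{thm:intrinsic}
There are $\delta>0$ and $c\geq1$, depending only on $\data$, with the following property. Let $u$ be an admissible solution to \eqref{system}, let $Q_r^\lambda(z_0)\subset\Omega_T$, and assume that
\begin{equation}\label{small}
\lambda^{-1}\bI_\lambda^\mu(z_0,r)+\bD_\lambda(z_0,r)\le\delta .
\end{equation}
Assume also that
\begin{equation}\label{alt}
\fint_{Q_r^\lambda(z_0)}g(z,|\nabla u|)\,dz\le g(z_0,\lambda)\qquad\text{or}\qquad\esssup_{t\in I_r^\lambda}\fint_{B_r(x_0)}|u-y|\,dx\le\lambda r
\end{equation}
for some $y\in\mr^N$. Then $z_0$ is a Lebesgue point of $\nabla u$ and $|\nabla u(z_0)|\le c\lambda$.
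\end{theorem}

\begin{theorem}\label{thm:model}
Assume \eqref{ps}. Let $u\in L^\infty(0,T;L^\sigma(\Omega,\mr^N))$, $1\le\sigma\le\infty$, be an admissible solution to \eqref{model}, and suppose that
\begin{equation}\label{gap}
q<p+\frac{\sigma\alpha}{n+\sigma},\qquad s<p+\frac{\sigma\beta}{n+\sigma},
\end{equation}
where $\frac\sigma{n+\sigma}=1$ if $\sigma=\infty$. Let $r>0$. There are $\delta$ and $c$ depending only on $\data$, and $\lambda_0\ge1$ depending in addition on $q,\alpha,\beta,[a]_\alpha,[b]_\beta,\sigma,r$ and $\|u\|_{L^\infty(L^\sigma)}$, such that for $Q_r(z_0)\subset\Omega_T$,
\begin{equation}\label{implication}
\lambda\ge\lambda_0\ \text{ and }\ \bI_\lambda^\mu(z_0,r)\le\delta\lambda\quad\Longrightarrow\quad|\nabla u(z_0)|\le c\lambda ,
\end{equation}
and $z_0$ is then a Lebesgue point of $\nabla u$. In particular,
\begin{equation}\label{linear}
|\nabla u(z_0)|\le c\,\bI^\mu(z_0,r)+c\lambda_0 .
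\end{equation}
If $\sigma<\infty$ and $u\in C([0,T];L^\sigma(\Omega,\mr^N))$, equality is allowed in \eqref{gap}, with $\lambda_0$ depending on $u$.
\end{theorem}

\begin{theorem}\label{thm:cont}
Let $u$ be an admissible solution to \eqref{system}, and let $\bI^\mu(z,r)\to0$ as $r\to0$, locally uniformly in $z$. Then $\nabla u$ is continuous in $\Omega_T$ in each of the following cases:
\begin{enumerate}
\item[(i)] the assumptions of Theorem \ref{thm:model} hold;
\item[(ii)] $\nabla u$ is locally bounded and $\bD_1(z,r)\to0$ as $r\to0$, locally uniformly in $z$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:exist}
There is $\theta=\theta(n,p,s)>1$ such that, for every finite measure $\mu$ on $\Omega_T$, the system \eqref{system} has an admissible solution
\[
u\in L^\infty(0,T;L^1(\Omega,\mr^N))\cap L^\theta(0,T;W_0^{1,\theta}(\Omega,\mr^N)),\qquad g(z,|\nabla u|)\in L^\theta(\Omega_T),
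\]
with zero initial values. This means that the weak formulation holds for all test functions in $C_0^\infty(\Omega\times[0,T),\mr^N)$.
\end{theorem}

\begin{remark}
Every admissible solution belongs locally to $L^\infty(L^1)$ by Lemma \ref{lem:apriori}. Thus, for general measures, Theorem \ref{thm:model} requires only
\[
q<p+\frac{\alpha}{n+1},\qquad s<p+\frac\beta{n+1}.
\]
Proposition \ref{prop:sharp} shows, for every $p\ge2$ and every $\sigma$, that \eqref{implication} fails when one of the inequalities in \eqref{gap} is strictly reversed. For $p=2$ the same is true of \eqref{linear}.
\end{remark}

\begin{remark}
Assume \eqref{gapKOS}, and let $\mu$ belong to the Lorentz space $L(n+2,1)$. Then $\bI^\mu(z,r)\to0$ uniformly, see \cite{KM14}. By Lemma \ref{lem:weak} and Theorem \ref{thm:cont} with $\sigma=2$, every weak solution to \eqref{model} in the energy class of \cite{KOS} has a continuous gradient.
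\end{remark}

\begin{remark}
The upper bound in \eqref{ps} follows from \eqref{gap} when $\sigma\le p$. For larger $\sigma$ it can be a further restriction, and we do not claim that it is necessary. We do not treat $p<2$. Our cylinders are centered in time as in \cite{KOS}, whereas \cite{KM14} uses backward cylinders.
\end{remark}

Section \ref{sec:prelim} contains the Whitney decomposition and estimates of Boccardo-Gallou\"et type \cite{BG}. In Section \ref{sec:comp} we use the truncation to prove compactness of gradients, and we deduce a qualitative approximation by solutions of frozen systems. The combination of truncations with Young measures follows \cite{DHM,BDS}, and the approximation lemma is modeled on the elliptic one in \cite{KM18}. In Section \ref{sec:lin} we truncate a second time, now replacing $u$ on each Whitney cylinder by such a solution instead of a constant. This turns the qualitative approximation into a decay estimate that is linear in $\mu$. As in \cite{BCDKS,Bar}, the excess is measured on the flux. The exit time argument that follows comes from \cite{KM14}. The theorems are proved in Section \ref{sec:proofs}.

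\section{\bf Whitney decomposition and preliminary estimates}\label{sec:prelim}

\subsection{\bf Auxiliary definitions}
The cylinders $Q_r(z)$ are the balls of the metric $d(z,z')=\max\{|x-x'|,|t-t'|^{1/2}\}$. We write $kQ_r(z)=Q_{kr}(z)$, $(f)_Q=\fint_Qf\,dz$ and $Mf(z)=\sup_{\rho>0}\fint_{Q_\rho(z)}|f|\,dz'$. Constants $c$ depend only on $\data$ unless stated otherwise. The flux of a solution is denoted by
\[
\bA=\cA(z,\nabla u),\qquad\text{so that}\qquad|\bA|=g(z,|\nabla u|).
\]

For $g\in\cG$, $H(\tau)=\tau g(\tau)$ and $\Lambda\ge1$, condition \eqref{classG} gives
\begin{equation}\label{homog}
\Lambda^{p-1}g(\tau)\le g(\Lambda\tau)\le\Lambda^{s-1}g(\tau).
\end{equation}
Since $p\geq2$, it follows that
\begin{equation}\label{elem}
\tau\le1+Lg(\tau),\qquad\tau^p\le1+LH(\tau),\qquad g(\tau)\le L(1+\tau)^{s-1}.
\end{equation}
Distinguishing $\tau'\le\Lambda\tau$ from $\tau'>\Lambda\tau$, we also get
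\begin{equation}\label{young}
g(\tau)\tau'\le\Lambda H(\tau)+\Lambda^{-1}H(\tau').
\end{equation}
The map $\xi\mapsto g(|\xi|)\xi/|\xi|$ is a strictly monotone, locally Lipschitz homeomorphism. By the Arzel\`a-Ascoli theorem, $\cG$ is compact under locally uniform convergence on $[0,\infty)$.

In Sections \ref{sec:comp} and \ref{sec:lin} we compare $g(z,\cdot)$ with a reference function $\bar g\in\cG$, whose vector field is $\bar\cA$. No constant depends on the choice of $\bar g$. For $Q=Q_\rho(z_0)$ we set
\[
\fm(Q)=\frac{|\mu|(Q)}{\rho^{n+1}},\qquad\fo(Q)=\sup_{z\in Q}\sup_{\tau\ge0}\frac{|g(z,\tau)-\bar g(\tau)|}{(1+\tau)^s},\qquad\fd(Q)=\fm(Q)+\fo(Q).
\]
Admissibility and these quantities are invariant under adding constants to $u$ and under the scaling $u\mapsto\rho^{-1}u(x_0+\rho x,t_0+\rho^2t)$.

\subsection{\bf Whitney covering and partition of unity}
\begin{lemma}\label{lem:whitney}
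Let $O\subset\mr^{n+1}$ be open with $|O|<\infty$. There are cylinders $U_i=Q_{r_i}(z_i)$ with $d(z_i,O^c)=8r_i$ and functions $0\le\omega_i\in C_0^\infty(U_i)$ such that, with $c=c(n)$:
\begin{enumerate}
\item[(i)] $\sum_i\omega_i=\mathbf 1_O$, $\sum_i\mathbf 1_{U_i}\le c$, and $\{U_i\}$ is locally finite in $O$;
\item[(ii)] if $U_i\cap U_j\ne\emptyset$, then $r_j\le2r_i$ and $U_j\subset5U_i$;
\item[(iii)] $r_i|\nabla\omega_i|+r_i^2|\partial_t\omega_i|\le c$;
\item[(iv)] $9U_i\subset Q_{18r_i}(z_i^*)$ for some $z_i^*\in O^c$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $r(z)=d(z,O^c)/8$ is bounded because $|O|<\infty$. Vitali's lemma gives points $z_i\in O$, with $r_i=r(z_i)$, such that the cylinders $\frac1{10}U_i$ are disjoint and the cylinders $\frac12U_i$ cover $O$. The triangle inequality gives (ii) and (iv), and a comparison of volumes bounds the overlap. The functions $\omega_i$ are obtained by normalizing cutoff functions that equal $1$ on $\frac12U_i$.
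\end{proof}

\begin{lemma}\label{lem:poincare}
Let $w,\nabla w,G\in L^1(Q_r)$, let $f$ be a finite measure, and let $w_t=\dv G+f$ in $Q_r$. Then
\[
\fint_{Q_r}|w-(w)_{Q_r}|\,dz\le cr\fint_{Q_r}(|\nabla w|+|G|)\,dz+cr^{-n}|f|(Q_r).
\]
\end{lemma}
\begin{proof}
Take $0\le\psi\in C_0^\infty(B_r)$ with $\int\psi\,dx=1$ and $\psi+r|\nabla\psi|\le cr^{-n}$, and let $m(t)=\int w\psi\,dx$. By the equation, the essential oscillation of $m$ is at most $cr^{-n-1}\|G\|_{L^1}+cr^{-n}|f|(Q_r)$. The Poincar\'e inequality in space gives $\fint_{Q_r}|w-m|\,dz\le cr\fint_{Q_r}|\nabla w|\,dz$.
\end{proof}

\subsection{\bf Two known results}
The first is the gradient bound together with the gradient H\"older estimate of Ok-Scilla-Stroffolini \cite{OSS}, for the growth function $\int_0^\tau\bar g$. Their hypotheses follow from \eqref{classG}: the lower index exceeds $\frac{2n}{n+2}$, and the bound on $\bar g''$ gives their H\"older condition on the second derivative. The case of a single power is due to DiBenedetto-Friedman \cite{DF}.

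\begin{lemma}\label{lem:OSS}
Let $\bar g\in\cG$ and $\bar H(\tau)=\tau\bar g(\tau)$. Let $h$ be a weak solution to $h_t=\dv\bar\cA(\nabla h)$ in $Q_{3/4}$ with
\[
\esssup_t\int_{B_{3/4}}|h|^2\,dx+\int_{Q_{3/4}}\big(\bar H(|h|)+\bar H(|\nabla h|)\big)\,dz\le M_0 .
\]
Then $\nabla h$ is bounded and H\"older continuous in $Q_{1/2}$ with respect to $d$. The exponent and the bounds depend only on $\data$ and $M_0$.
\end{lemma}

The second result concerns systems with constant coefficients.

\begin{lemma}\label{lem:linear}
Let $\mathbb A$ be a symmetric linear map on $\mr^{Nn}$ with eigenvalues in $[1/\Lambda,\Lambda]$, and let $1<\theta<\frac{n+2}{n+1}$. Suppose that $W,\nabla W\in L^1(Q_{1/2})$ and
\[
W_t-\dv(\mathbb A\nabla W)=\dv R+\tilde\mu\quad\text{in }Q_{1/2}.
\]
Then $W=V+Y$ where, for $0<\vartheta\le1/4$ and $C=C(n,N,\theta,\Lambda)$,
\[
\|\nabla Y\|_{L^\theta(Q_{1/2})}\le C\big(\|R\|_{L^\theta(Q_{1/2})}+|\tilde\mu|(Q_{1/2})\big),\qquad\osc_{Q_\vartheta}\nabla V\le C\vartheta\|\nabla V\|_{L^1(Q_{1/2})}.
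\]
\end{lemma}
\begin{proof}
Extend $R$ and $\tilde\mu$ by zero, and let $Y$ be the convolution of $\dv R+\tilde\mu$ with the fundamental solution. The map $R\mapsto\nabla Y$ is a parabolic singular integral, which is bounded on $L^\theta$ by \cite{FR}. The gradient of the fundamental solution is bounded by $Cd(z,0)^{-n-1}$ by \cite{Eid}, and this function lies in $L^\theta_{\loc}$. Finally, $V=W-Y$ and its spatial derivatives solve the homogeneous system, so interior estimates apply.
\end{proof}

\subsection{\bf Some preliminary estimates}
We first check that weak solutions are admissible. The double mollification in the proof is taken from \cite{BGSW}.

\begin{lemma}\label{lem:weak}
Let $\mu\in L^1(\Omega_T)$, and let $u\in L^1_{\loc}(0,T;W^{1,1}_{\loc})$ be a distributional solution to \eqref{system} with $H(z,|\nabla u|)\in L^1_{\loc}(\Omega_T)$. Then $u$ is admissible in each of the following cases:
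\begin{enumerate}
\item[(i)] $\nabla u\in L^s_{\loc}(\Omega_T)$;
\item[(ii)] $g$ is given by \eqref{gmodel}, $u\in L^\infty_{\loc}(0,T;L^\sigma_{\loc})$, and \eqref{gap} holds with equality allowed.
\end{enumerate}
\end{lemma}
\begin{proof}
We may take $y=0$. The map $\psi(w)=\varphi(|w|)w/|w|$ is the gradient of $\Phi(|w|)$ and is of class $C^1$. Its derivative is bounded and symmetric, with eigenvalues $\varphi'(|w|)$ and $\varphi(|w|)/|w|\ge\varphi'(|w|)$. Hence
\begin{equation}\label{sign}
\bA\cdot D\psi(u)\nabla u\ge\varphi'(|u|)H(z,|\nabla u|).
\end{equation}
Let $f^\varepsilon$ denote the mollification of $f$ in space with an even kernel. Then $u^\varepsilon_t=\dv\bA^\varepsilon+\mu^\varepsilon\in L^1_{\loc}$. We multiply by $\eta\psi(u^\varepsilon)$ and set $F_\varepsilon=\eta D\psi(u^\varepsilon)\nabla u^\varepsilon$ to obtain
\[
\int\bA\cdot(F_\varepsilon)^\varepsilon\,dz=\int\big[\Phi(|u^\varepsilon|)\eta_t-\bA^\varepsilon\cdot(\psi(u^\varepsilon)\otimes\nabla\eta)+\mu^\varepsilon\cdot\psi(u^\varepsilon)\eta\big]\,dz .
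\]
The right-hand side converges as $\varepsilon\to0$ because $\psi$ is bounded, and $(F_\varepsilon)^\varepsilon\to\eta D\psi(u)\nabla u$ in $L^1$. If $\int H(z,|(F_\varepsilon)^\varepsilon|)\,dz$ is bounded, then $\bA\cdot(F_\varepsilon)^\varepsilon$ is equi-integrable by \eqref{young}. In that case \eqref{adm} follows from Vitali's theorem and \eqref{sign}.

In case (i) the bound follows from \eqref{elem}. In case (ii), suppose that $|f^\varepsilon|\le C\varepsilon^{-1-n/\sigma}$, and let $a^-$ be the infimum of $a(\cdot,t)$ on $B_\varepsilon(x)$. The gap condition gives
\[
a(z)|f^\varepsilon|^q\le a^-|f^\varepsilon|^q+[a]_\alpha\varepsilon^\alpha|f^\varepsilon|^{q}\le a^-|f^\varepsilon|^q+C|f^\varepsilon|^p ,
\]
and the same holds for $b$. By Jensen's inequality, $H(z,|f^\varepsilon|)\le C\big(H(\cdot,|f|)\big)^\varepsilon(z)$. Since $|F_\varepsilon|\le C|\nabla u^\varepsilon|\le C\varepsilon^{-1-n/\sigma}$ locally, we can apply this first to $f=F_\varepsilon$ and then to $f=\nabla u$.
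\end{proof}

In \eqref{adm} we may multiply $\eta$ by smooth approximations of $\mathbf 1_{\{t<t_1\}}$. This gives
\begin{equation}\label{cacc}
\begin{aligned}
&\esssup_t\int\Phi(|u|)\eta\,dx+\int\varphi'(|u|)H(z,|\nabla u|)\eta\,dz\\
&\qquad\le2\int\big[\Phi(|u|)|\eta_t|+\varphi(|u|)|\bA||\nabla\eta|\big]\,dz+2\|\varphi\|_\infty\int\eta\,d|\mu| .
\end{aligned}
\end{equation}
We write $v=1+|u|$. Let $\ell\in(-1,1]$, let $B$ be a ball, and suppose that $\int_B|u(\cdot,t)|\,dx\le M_0$. Then
\begin{equation}\label{GN}
\int_Bv^{p-1+\ell+p/n}\,dx\le c(M_0,\ell,|B|)\Big(1+\int_BH(z,|\nabla u|)v^{\ell-1}\,dx\Big).
\end{equation}
Indeed, let $m=p/(p-1+\ell)\ge1$ and $f=v^{1/m}$. The Gagliardo-Nirenberg inequality \cite{Nir} states that
\[
\|f\|_{p(n+m)/n}\le c\|\nabla f\|_p^{\frac n{n+m}}\|f\|_m^{\frac m{n+m}}+c\|f\|_m .
\]
Here $\|f\|_m^m\le|B|+M_0$ and, by \eqref{elem}, $|\nabla f|^p\le(1+LH(z,|\nabla u|))v^{\ell-1}$.

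Next we fix some exponents. By \eqref{ps},
\[
\gamma=\frac{p+p/n-s}{2s}\in\Big(0,\frac1{2n}\Big]\qquad\text{satisfies}\qquad(1+2\gamma)(s-1)<p-1-\gamma+\frac pn .
\]
Choose $\theta_1>1$ so close to $1$ that
\[
\theta_1(1+2\gamma)(s-1)\le p-1-\gamma+\frac pn,\qquad(1+2\gamma)\big(1-(\theta_1-1)(s-1)\big)\ge1+\gamma .
\]
For the rest of the paper we fix $\theta$ with $1<\theta<\min\{\theta_1,\frac{n+2}{n+1}\}$. We have the pointwise bound
\begin{equation}\label{pointwise}
|\bA|^{\theta_1}+v^{\theta_1}\le cH(z,|\nabla u|)v^{-1-\gamma}+cv^{p-1-\gamma+p/n}.
\end{equation}
Where $|\nabla u|\le v^{1+2\gamma}$, this follows from \eqref{elem}. Elsewhere we use
\[
|\bA|^{\theta_1}\le cH(z,|\nabla u|)|\nabla u|^{(\theta_1-1)(s-1)-1}.
\]

\begin{lemma}\label{lem:apriori}
Let $u$ be admissible in $Q_1$ with $|\mu|(Q_1)\le M_0$. Assume that
\[
\int_{Q_1}(|u|+|\bA|)\,dz\le M_0\qquad\text{or}\qquad\esssup_{|t|<1}\int_{B_1}|u|\,dx\le M_0 .
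\]
Then, for $\frac12\le\rho<1$,
\[
\esssup_{|t|<\rho^2}\int_{B_\rho}|u|\,dx+\int_{Q_\rho}\Big(H(z,|\nabla u|)v^{-1-\gamma}+v^{\theta_1}+|\bA|^{\theta_1}\Big)\,dz\le c(M_0,\rho).
\]
\end{lemma}
\begin{proof}
Let $\mathcal E(\rho)=\int_{Q_\rho}H(z,|\nabla u|)v^{-1-\gamma}\,dz$ and $\mathcal F(\rho)=\int_{Q_\rho}|\bA|\,dz$. We use \eqref{cacc} with $\varphi(\tau)=1-(1+\tau)^{-\gamma}$, for which $\Phi(\tau)\le\tau\le c(1+\Phi(\tau))$. Under either assumption we get, for $\frac12\le\rho<\rho'<1$,
\begin{equation}\label{step1}
\esssup_{|t|<\rho^2}\int_{B_\rho}|u|\,dx+\mathcal E(\rho)\le\frac{c(M_0)}{(\rho'-\rho)^2}\big(1+\mathcal F(\rho')\big).
\end{equation}
Under the first assumption the claim now follows from \eqref{GN} with $\ell=-\gamma$ and \eqref{pointwise}. Under the second, the same two inequalities, H\"older's inequality and \eqref{step1} give
\[
\mathcal F(\rho)\le c(M_0)\big(1+\mathcal E(\rho)\big)^{1/\theta_1}\le\frac12\mathcal F(\rho')+c(M_0)(\rho'-\rho)^{-2/(\theta_1-1)} .
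\]
Since $\mathcal F$ is finite on $[\frac12,1)$, the standard iteration over radii gives $\mathcal F(\rho)\le c(M_0,\rho)$. We conclude as before.
\end{proof}

\begin{lemma}\label{lem:homog}
Let $h$ be an admissible solution to $h_t=\dv\bar\cA(\nabla h)$ in $Q_1$, with $\bar g\in\cG$ and $\int_{Q_1}(|h|+\bar g(|\nabla h|))\,dz\le M_0$. Then the conclusion of Lemma \ref{lem:OSS} holds.
\end{lemma}
\begin{proof}
Here $\mu=0$, so \eqref{cacc} also holds for unbounded $\varphi$. To see this, apply it to $\varphi(\tau/(1+\tau/k))\le\varphi(\tau)$ and use Fatou's lemma as $k\to\infty$.

Let $v=1+|h|$, $\ell_0=-\gamma$ and $\ell_{j+1}=\min\{1,\ell_j+2\gamma\}$, and take radii $\frac78=\rho_0>\rho_1>\dots>\frac34$. We claim that
\begin{equation}\label{boot}
\int_{Q_{\rho_j}}\big(\bar H(|\nabla h|)v^{\ell_j-1}+v^{p-1+\ell_j+p/n}\big)\,dz\le c(M_0,j).
\end{equation}
By Lemma \ref{lem:apriori} and \eqref{GN}, it suffices to bound the first term, and the case $j=0$ is known. Assume \eqref{boot} for some $j$, and take $\varphi(\tau)=(1+\tau)^{\ell_{j+1}}-1$, noting that $0<\ell_{j+1}\le1$. By \eqref{young} and $s(1+2\gamma)=p+p/n$,
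\[
\varphi(|h|)\bar g(|\nabla h|)\le v^{\ell_j-1}\bar g(|\nabla h|)v^{1+2\gamma}\le\bar H(|\nabla h|)v^{\ell_j-1}+cv^{p-1+\ell_j+p/n}.
\]
Moreover $\Phi(|h|)\le v^{1+\ell_j+2\gamma}\le v^{p-1+\ell_j+p/n}$. Thus \eqref{cacc} gives \eqref{boot} for $j+1$.

After finitely many steps $\ell_j=1$ and $\Phi(\tau)=\tau^2/2$. Then \eqref{cacc} and \eqref{boot} give the hypothesis of Lemma \ref{lem:OSS}, with a bound depending only on $\data$ and $M_0$.
\end{proof}

\section{\bf Compactness via Lipschitz truncation}\label{sec:comp}
The flux of a sequence of solutions is bounded only slightly above $L^1$, so the solutions cannot serve as test functions. In this section we test with their truncations instead.

\subsection{\bf A truncated energy inequality}
We cut the gradient at height $\lambda$ and the flux at height $\kappa$. The corresponding cylinders have time length $\lambda r^2/\kappa$. The treatment of the time derivative follows \cite{KL,DSSV}. Let $\chi(\tau)=\min\{1,(2-\tau)_+\}$.

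\begin{lemma}\label{lem:trunc}
Let $w,\nabla w,G\in L^1(\mr^{n+1})$ and a finite measure $f$ have compact support and satisfy $w_t=\dv G+f$. For $\lambda,\kappa,\varrho>0$ and $X=|\nabla w|/\lambda+|G|/\kappa$, we have
\[
\Big|\int\chi(X)\,G\cdot\nabla w\,dz\Big|\le c\lambda\kappa\int\big(X-\tfrac12\big)_+\,dz+c\varrho\lambda|f|(\mr^{n+1})+\frac{c\kappa}\varrho\|w\|_{L^1}.
\]
\end{lemma}
\begin{proof}
Replacing $w(x,t)$ by $\lambda^{-1}w(x,\lambda t/\kappa)$, we may assume that $\lambda=\kappa=1$. Both integrands are Lipschitz functions of $(\nabla w,G)$. By mollification we may therefore assume that $w$, $G$ and $f$ are smooth. The bad set
\[
O=\big\{M\big(X+\varrho|f|+|w|/\varrho\big)>1\big\}
\]
is open and bounded. The weak type estimate for $M$ gives
\begin{equation}\label{badset}
|O|\le c\int\big(X-\tfrac12\big)_+\,dz+c\varrho\|f\|_{L^1}+c\varrho^{-1}\|w\|_{L^1}.
\end{equation}
On $O^c$ we have $\chi(X)=1$, and everywhere $|\chi(X)G\cdot\nabla w|\le1$. Hence it suffices to prove that
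\begin{equation}\label{goal}
\Big|\int_{O^c}G\cdot\nabla w\,dz\Big|\le c|O|+c\varrho\|f\|_{L^1}.
\end{equation}

Take $U_i$ and $\omega_i$ from Lemma \ref{lem:whitney}. By (iv), the mean of $X+\varrho|f|+|w|/\varrho$ over $5U_i$ is at most $c$. Consequently,
\begin{equation}\label{oscw}
\fint_{5U_i}|w-(w)_{5U_i}|\,dz\le cr_i .
\end{equation}
For $r_i\le\varrho$ this follows from Lemma \ref{lem:poincare}, and for $r_i>\varrho$ from $\fint_{5U_i}|w|\,dz\le c\varrho$. Define
\[
w_i=(w)_{U_i},\qquad B=\sum_i\omega_i(w-w_i),\qquad W=w-B .
\]
By \eqref{oscw}, the series converges in $L^1$ together with its spatial gradient. Thus $W=w$ and $\nabla W=\nabla w$ a.e.\ on $O^c$, while $W=\sum_i\omega_iw_i$ on $O$. We have $|w_i|\le c\varrho$, and $|w_i-w_j|\le cr_i$ whenever $U_i\cap U_j\neq\emptyset$. It follows that
\begin{equation}\label{Wbounds}
|W|\le c\varrho\ \text{ in }\mr^{n+1},\qquad|\nabla W|+r_i|W_t|\le c\ \text{ in }U_i .
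\end{equation}
In particular,
\begin{equation}\label{Werrors}
\int_O\big(|G||\nabla W|+|B||W_t|\big)\,dz\le c\sum_i\int_{U_i}\Big(|G|+\frac{|w-w_i|}{r_i}\Big)\,dz\le c|O| .
\end{equation}

Since $w$ is smooth, $B$ is continuous and vanishes on $O^c$. It is smooth in $O$, and $B\cdot B_t\in L^1(O)$ by \eqref{Werrors}. Integrating along the lines parallel to the time axis gives $\int_OB\cdot B_t\,dz=0$. As also $\int w\cdot w_t\,dz=0$, we obtain
\[
\int w_t\cdot W\,dz=-\int_Ow_t\cdot B\,dz=-\int_OW_t\cdot B\,dz .
\]
Testing the equation with $W$ therefore yields
\[
\int_{O^c}G\cdot\nabla w\,dz=\int_O\big(W_t\cdot B-G\cdot\nabla W\big)\,dz+\int f\cdot W\,dz .
\]
Now \eqref{goal} follows from \eqref{Wbounds} and \eqref{Werrors}.
\end{proof}

\subsection{\bf Convergence of gradients}
We now let the heights depend on the point, with $\lambda=\lambda_z$ and $\kappa=\Lambda/\lambda_z$, as in \cite{KKS,KOS}. We pass to the limit before making this choice, so we never need to compare cylinders that belong to different phases.

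\begin{proposition}\label{prop:comp}
Let $u_k$ be admissible solutions in $\Omega_T$ for functions $g_k$ and measures $\mu_k$, with fluxes $\bA_k$. Assume that $g_k(z,\cdot)\to g(z,\cdot)$ locally uniformly for every $z$, and that
\[
\sup_k\big(\|u_k\|_{L^1}+\|\bA_k\|_{L^1}+|\mu_k|(\Omega_T)\big)<\infty .
\]
Then, along a subsequence, $\mu_k\overset{*}{\rightharpoonup}\mu$ and
\[
u_k\to u,\qquad\nabla u_k\to\nabla u,\qquad\bA_k\to\cA(z,\nabla u)\qquad\text{a.e.\ and in }L^\theta_{\loc}(\Omega_T),
\]
where $u$ is a distributional solution to \eqref{system}. If $\limsup_k\int\eta\,d|\mu_k|\le\int\eta\,d|\mu|$ for all $0\le\eta\in C_0^\infty(\Omega_T)$, then $u$ is admissible.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:apriori} and \eqref{elem}, the sequences $u_k$, $\nabla u_k$ and $\bA_k$ are bounded in $L^{\theta_1}_{\loc}$. For fixed $\varepsilon$, the equation shows that the spatial mollifications $u_k^\varepsilon$ are locally bounded in $BV$ in space and time. Also, $u_k-u_k^\varepsilon$ is $O(\varepsilon)$ in $L^1_{\loc}$, uniformly in $k$. Hence, along a subsequence, $u_k\to u$ a.e.\ and in $L^1_{\loc}$, $\bA_k\rightharpoonup\bar S$, $\mu_k\overset{*}{\rightharpoonup}\mu$, and $u_t=\dv\bar S+\mu$.

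We may assume that $(\nabla u_k,\bA_k)$ generates a Young measure $\nu_z$ in the variables $(\xi,S)$; see \cite{Mu} for the basic properties. Its barycenter is $(\nabla u(z),\bar S(z))$. Since $\bA_k-\cA(z,\nabla u_k)\to0$ locally in measure, $\nu_z$ is supported on $\{S=\cA(z,\xi)\}$. Lemma \ref{lem:apriori} bounds $|\nabla u_k||\bA_k|(1+|u_k|)^{-1-\gamma}$ in $L^1_{\loc}$. By lower semicontinuity,
\begin{equation}\label{moment}
\int H(z,|\xi|)\,d\nu_z<\infty\qquad\text{for a.e.\ }z .
\end{equation}

Let $\eta\in C_0^\infty(\Omega_T)$ with $0\le\eta\le1$. We apply Lemma \ref{lem:trunc} to
\begin{gather*}
w=\eta(u_k-u),\qquad G=\eta(\bA_k-\bar S),\\
f=\eta(\mu_k-\mu)+(u_k-u)\eta_t-(\bA_k-\bar S)\nabla\eta .
\end{gather*}
Here $f$ has bounded mass, and both $w$ and $\nabla w-\eta(\nabla u_k-\nabla u)$ tend to zero in $L^1$. Write $\xi'=\xi-\nabla u(z)$, $S'=S-\bar S(z)$ and $X=|\xi'|/\lambda+|S'|/\kappa$. Letting first $k\to\infty$ and then $\varrho\to0$, we get
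\[
\Big|\int\!\!\int\eta^2\chi(\eta X)\,S'\cdot\xi'\,d\nu_z\,dz\Big|\le c\lambda\kappa\int\!\!\int\big(\eta X-\tfrac12\big)_+\,d\nu_z\,dz .
\]
By dominated convergence, $\eta$ may be the indicator function of a cylinder. Lebesgue's differentiation theorem then gives, for a.e.\ $z$,
\begin{equation}\label{pointineq}
\Big|\int\chi(X)\,S'\cdot\xi'\,d\nu_z\Big|\le c\lambda\kappa\int\big(X-\tfrac12\big)_+\,d\nu_z .
\end{equation}
This holds first for all rational $\lambda,\kappa>0$, and then for all $\lambda,\kappa>0$ by continuity.

Fix such a point $z$ at which \eqref{moment} holds. For $\Lambda>0$ choose $\lambda$ with $H(z,\lambda)=\Lambda$, and let $\kappa=g(z,\lambda)=\Lambda/\lambda$. For large $\Lambda$ we have $|\nabla u(z)|/\lambda+|\bar S(z)|/\kappa\le\frac14$. By \eqref{homog}, on the support of $\nu_z$ the inequality $X>\frac12$ then forces $|\xi|\ge\lambda/8$. In that case
\[
\lambda\kappa X\le\tfrac14\lambda\kappa+\kappa|\xi|+\lambda g(z,|\xi|)\le cH(z,|\xi|).
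\]
Thus the right-hand side of \eqref{pointineq} tends to zero as $\Lambda\to\infty$. Dominated convergence gives $\int S'\cdot\xi'\,d\nu_z=0$. Since $\int\xi'\,d\nu_z=0$, this means that
\[
\int\big(\cA(z,\xi)-\cA(z,\nabla u(z))\big)\cdot\big(\xi-\nabla u(z)\big)\,d\nu_z=0 .
\]
By strict monotonicity, $\nu_z$ is a Dirac mass. Hence $\nabla u_k$ and $\bA_k$ converge locally in measure, and the stated convergences follow from the bounds in $L^{\theta_1}_{\loc}$. For the last assertion we pass to the limit in \eqref{adm}, using Fatou's lemma on the left-hand side.
\end{proof}

\subsection{\bf Approximation by solutions of frozen systems}
\begin{lemma}\label{lem:approx}
For every $M_0\ge1$ there are $C_0\ge1$ and $\gamma_0\in(0,1)$, depending only on $\data$ and $M_0$, such that for every $\varepsilon>0$ there is $\delta=\delta(\data,M_0,\varepsilon)>0$ with the following property. Let $u$ be admissible in $Q_{2\rho}$ with $\fint_{Q_{2\rho}}|\bA|\,dz\le M_0$ and $\fd(Q_{2\rho})\le\delta$. Then there are $h$ and $S$ with $h_t=\dv S$ in $Q_\rho$ such that, in $Q_\rho$,
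\begin{equation}\label{approx1}
|\nabla h|+|S|\le C_0,\qquad|S(z)-S(z')|\le C_0\Big(\frac{d(z,z')}\rho\Big)^{\gamma_0},\qquad|S-\bar\cA(\nabla h)|\le\varepsilon ,
\end{equation}
and
\begin{equation}\label{approx2}
\bigg(\fint_{Q_\rho}\Big(\frac{|u-h|}\rho+|\bA-S|\Big)^\theta dz\bigg)^{1/\theta}\le\varepsilon .
\end{equation}
\end{lemma}
\begin{proof}
We may assume that $Q_{2\rho}=Q_1(0)$, $(u)_{Q_1}=0$ and $\delta\le1$. By Lemma \ref{lem:poincare} and \eqref{elem}, $\int_{Q_1}(|u|+|\bA|)\,dz\le cM_0$. Choose $C_0$ and $\gamma_0$ so that the first two bounds in \eqref{approx1} hold with $S=\bar\cA(\nabla h)$ for all $\bar g$ and $h$ as in Lemma \ref{lem:homog} with the bound $cM_0$.

Suppose that the assertion fails for some $\varepsilon$. Then there are counterexamples $u_k,g_k,\bar g_k,\mu_k$ with $\fd(Q_1)\le1/k$. Along a subsequence, $\bar g_k\to g_\infty\in\cG$ locally uniformly, and hence $g_k(z,\cdot)\to g_\infty$ for every $z$. Let $\cA_\infty$ be the vector field of $g_\infty$. By Proposition \ref{prop:comp}, a subsequence of $u_k$ converges to an admissible solution $h$ of $h_t=\dv\cA_\infty(\nabla h)$. By Fatou's lemma, $h$ satisfies the hypothesis of Lemma \ref{lem:homog} with the bound $cM_0$. Then $h$ and $S=\cA_\infty(\nabla h)$ satisfy \eqref{approx1} and \eqref{approx2} for $u_k$ and $\bar g_k$ when $k$ is large. This is a contradiction.
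\end{proof}

\begin{corollary}\label{cor:flat}
For $M_0\ge1$ and $\varepsilon>0$ there are $\vartheta\in(0,\frac12]$ and $\delta>0$, depending only on $\data$, $M_0$ and $\varepsilon$, with the following property. If $u$ is admissible in $Q_\rho$, $\fint_{Q_\rho}|\bA|\,dz\le M_0$ and $\fd(Q_\rho)\le\delta$, then there is a matrix $P$ with $|P|\le C_0(\data,M_0)$ and
\[
\Big(\fint_{Q_{\vartheta\rho}}|\bA-P|^\theta\,dz\Big)^{1/\theta}\le\varepsilon .
\]
\end{corollary}
\begin{proof}
Apply Lemma \ref{lem:approx} with a tolerance $\varepsilon'$, and let $P$ be the value of $S$ at the center. The left-hand side is at most $C_0(2\vartheta)^{\gamma_0}+\vartheta^{-n-2}\varepsilon'$. Choose first $\vartheta$ and then $\varepsilon'$.
\end{proof}

\section{\bf Linearization via Lipschitz truncation}\label{sec:lin}
Throughout this section, $u$ is admissible and the cylinders $Q_\rho$ are centered at a point $z_0$. The excess of the flux is
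\[
E(Q)=\Big(\fint_Q|\bA-(\bA)_Q|^\theta\,dz\Big)^{1/\theta}.
\]
For every constant matrix $P$ we have $E(Q)\le2(\fint_Q|\bA-P|^\theta\,dz)^{1/\theta}$.

\subsection{\bf Decay of the excess}
\begin{proposition}\label{prop:decay}
For $K\ge1$ there are $\vartheta\in(0,\frac14]$, $\delta>0$ and $C_1$, depending only on $\data$ and $K$, such that the conditions
\[
K^{-1}\le|(\bA)_{Q_\rho}|\le K,\qquad E(Q_\rho)+\fd(Q_\rho)\le\delta
\]
imply
\[
E(Q_{\vartheta\rho})\le\tfrac12E(Q_\rho)+C_1\fd(Q_\rho).
\]
\end{proposition}
\begin{proof}
We may assume that $Q_\rho=Q_1(0)$, and we omit the argument $Q_1$ in $E$, $\fm$, $\fo$ and $\fd$. In this proof, $C$ depends only on $\data$ and $K$. Let
\[
P=(\bA)_{Q_1},\qquad\xi=\bar\cA^{-1}(P),\qquad\mathbb A=D\bar\cA(\xi).
\]
The map $\mathbb A$ is symmetric, and its eigenvalues $\bar g(|\xi|)/|\xi|$ and $\bar g'(|\xi|)$ lie in $[1/C,C]$. By \eqref{classG}, $\bar\cA^{-1}$ has $C^{1,1}$ norm at most $C$ on the ball with center $P$ and radius $\frac1{2K}$. Taylor's formula for $\bar\cA^{-1}$ gives
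\begin{equation}\label{taylor}
|\bar\cA(\zeta)-P-\mathbb A(\zeta-\xi)|\le C|\bar\cA(\zeta)-P|^2\qquad\text{if }|\bar\cA(\zeta)-P|\le\tfrac1{2K}.
\end{equation}

\emph{Step 1: The bad set.} Let $\delta_0\in(0,1)$ be a small number, depending only on $\data$ and $K$, which will be fixed in Step 4. Let $\delta_2\le1$ be the constant of Lemma \ref{lem:approx} for $M_0=K+9^{n+2}$ and $\varepsilon=\delta_0^2$. Put $\delta_1=\delta_2/(2\cdot9^{n+1})$ and assume that $\delta\le\delta_1$. Consider the open set
\[
O=\big\{M\big(|\bA-P|^\theta\mathbf 1_{Q_1}\big)>\delta_0^\theta\big\}\cup\Big\{z:\ \sup_{\rho>0}\frac{|\mu|(Q_\rho(z)\cap Q_1)}{\rho^{n+1}}>\delta_1\Big\}.
\]
The first set has measure at most $c(E/\delta_0)^\theta$. By Vitali's lemma, the second is covered by fivefold dilates of disjoint cylinders whose radii satisfy $\sum_j\rho_j^{n+1}\le\fm/\delta_1\le1$. Its measure is thus at most $c(\fm/\delta_1)^{(n+2)/(n+1)}\le c(\fm/\delta_1)^\theta$. Hence
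\begin{equation}\label{Osmall}
|O|^{1/\theta}\le c\Big(\frac E{\delta_0}+\frac{\fm}{\delta_1}\Big).
\end{equation}

Almost everywhere on $Q_1\setminus O$ we have $|\bA-P|\le\delta_0$. There $|\nabla u|\le C$, and so $|\bA-\bar\cA(\nabla u)|\le C\fo$. If $\delta_0$ and $\delta$ are small, \eqref{taylor} gives
\begin{equation}\label{goodset}
|\bA-P-\mathbb A(\nabla u-\xi)|\le C\big(\delta_0|\bA-P|+\fo\big)\qquad\text{a.e.\ in }Q_1\setminus O .
\end{equation}

\emph{Step 2: Local solutions.} Take $U_i=B_i\times I_i$ and $\omega_i$ from Lemma \ref{lem:whitney}, and keep only the indices for which $U_i$ meets $Q_{1/2}$. All sums below run over these indices, so that $\sum_i\omega_i=\mathbf 1_O$ on $Q_{1/2}$. By \eqref{Osmall}, the radii $r_i$ are so small that $2U_i\subset Q_{3/4}$, provided that $\delta$ is small in terms of $\delta_0$ and $\delta_1$. Lemma \ref{lem:whitney}(iv) gives
\[
\Big(\fint_{2U_i}|\bA-P|^\theta\,dz\Big)^{1/\theta}\le9^{n+2}\delta_0,\qquad\fd(2U_i)\le9^{n+1}\delta_1+\fo\le\delta_2 .
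\]
Lemma \ref{lem:approx} therefore provides $h_i$ and $S_i$ on $U_i$ that satisfy \eqref{approx1} and \eqref{approx2} with $\varepsilon=\delta_0^2$. In particular,
\begin{equation}\label{Si}
\Big(\fint_{U_i}|S_i-P|^\theta\,dz\Big)^{1/\theta}\le c\delta_0 .
\end{equation}
For $z\in U_i$ and $0<\varrho\le1$, we compare $S_i(z)$ with its mean over $U_i\cap Q_{\varrho r_i}(z)$. This gives $|S_i(z)-P|\le C\varrho^{\gamma_0}+c\varrho^{-n-2}\delta_0$. Choosing $\varrho=\delta_0^{1/(n+2+\gamma_0)}$, we get
\[
\sup_{U_i}|S_i-P|\le C\delta_0^{\gamma_1},\qquad\gamma_1=\frac{\gamma_0}{n+2+\gamma_0}.
\]
Since $|S_i-\bar\cA(\nabla h_i)|\le\delta_0^2$, for small $\delta_0$ it follows from \eqref{taylor} and \eqref{Si} that
\begin{equation}\label{badpart}
\Big(\fint_{U_i}|S_i-P-\mathbb A(\nabla h_i-\xi)|^\theta\,dz\Big)^{1/\theta}\le C\delta_0^{1+\gamma_1}.
\end{equation}

\emph{Step 3: The truncation.} Choose $0\le\psi_i\in C_0^\infty(B_i)$ with $\int\psi_i\,dx=1$ and $\psi_i+r_i|\nabla\psi_i|\le cr_i^{-n}$. Define
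\[
w_i=\omega_i(u-h_i)-\psi_i(x)\int_{B_i}\omega_i(u-h_i)\,dx',\qquad W=u-\xi x-\sum_iw_i .
\]
The function $w_i$ is supported in $U_i$ and has zero mean in space at each time. Its gradient is $\nabla w_i=\omega_i(\nabla u-\nabla h_i)+e_i$, where
\[
e_i=(u-h_i)\otimes\nabla\omega_i-\Big(\int_{B_i}\omega_i(u-h_i)\,dx'\Big)\otimes\nabla\psi_i .
\]
Put $Z_i=\bA-S_i$ and $f_i=(u-h_i)\partial_t\omega_i-Z_i\nabla\omega_i$. The equations for $u$ and $h_i$ give
\[
\partial_t\big(\omega_i(u-h_i)\big)=\dv(\omega_iZ_i)+f_i+\omega_i\mu .
\]
For a.e.\ $t$, the function $f_i-\psi_i\int_{B_i}f_i\,dx'$ has zero mean on $B_i$. Bogovski\u{\i}'s operator \cite[Chapter III]{Gal} writes it as $\dv F_i$, where $F_i(\cdot,t)\in W_0^{1,\theta}(B_i)$ and $\|F_i\|_{L^\theta(U_i)}\le cr_i\|f_i\|_{L^\theta(U_i)}$. Hence
\[
\partial_tw_i=\dv(\omega_iZ_i+F_i)+\mu_i .
\]
Here $\mu_i$ is $\omega_i\mu$ minus the product of $\psi_i\,dx$ with the time marginal of $\omega_i\mu$, so its mass is at most $2\int\omega_i\,d|\mu|$. By \eqref{approx2},
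\begin{equation}\label{errors}
\Big(\fint_{U_i}\big(|e_i|+|Z_i|+|F_i|\big)^\theta\,dz\Big)^{1/\theta}\le c\delta_0^2 .
\end{equation}

Because the overlap is bounded and $|\nabla h_i|\le C$, all these series converge absolutely in $L^1$ or in total variation. We may thus differentiate term by term. In $Q_{1/2}$ we find
\[
\nabla W=\mathbf 1_{O^c}(\nabla u-\xi)+\sum_i\omega_i(\nabla h_i-\xi)-\sum_ie_i
\]
and
\[
W_t=\dv\Big(\mathbf 1_{O^c}(\bA-P)+\sum_i\omega_i(S_i-P)-\sum_iF_i\Big)+\tilde\mu ,
\]
where $\tilde\mu=\mu-\sum_i\mu_i$ satisfies $|\tilde\mu|(Q_{1/2})\le3\fm$. Therefore
\begin{equation}\label{Weq}
W_t-\dv(\mathbb A\nabla W)=\dv R+\tilde\mu,\qquad\bA-P-\mathbb A\nabla W=R+\sum_i(\omega_iZ_i+F_i),
\end{equation}
with
\begin{align*}
R&=\mathbf 1_{O^c}\big(\bA-P-\mathbb A(\nabla u-\xi)\big)+\sum_i\omega_i\big(S_i-P-\mathbb A(\nabla h_i-\xi)\big)\\
&\quad+\sum_i(\mathbb Ae_i-F_i).
\end{align*}
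Set $\mathcal R=\delta_0^{\gamma_1}E+\fd/\delta_1$. From \eqref{goodset}, \eqref{badpart}, \eqref{errors}, the bounded overlap and \eqref{Osmall}, we obtain
\begin{equation}\label{Rbound}
\begin{aligned}
\|R\|_{L^\theta(Q_{1/2})}+\|\bA-P-\mathbb A\nabla W\|_{L^\theta(Q_{1/2})}&\le C\big(\delta_0E+\fo+\delta_0^{1+\gamma_1}|O|^{1/\theta}\big)\\
&\le C\mathcal R .
\end{aligned}
\end{equation}

\emph{Step 4: Conclusion.} We decompose $W=V+Y$ by Lemma \ref{lem:linear}. By \eqref{Weq} and \eqref{Rbound},
\[
\|\bA-P-\mathbb A\nabla V\|_{L^\theta(Q_{1/2})}\le C\mathcal R,\qquad\|\nabla V\|_{L^\theta(Q_{1/2})}\le C(E+\mathcal R).
\]
Comparing $\bA$ with the constant $P+\mathbb A\nabla V(0)$ gives, for $\vartheta\le\frac14$,
\[
E(Q_\vartheta)\le C\vartheta E+C\vartheta^{-n-2}\big(\delta_0^{\gamma_1}E+\fd/\delta_1\big).
\]
Here $C$ does not depend on $\vartheta$, $\delta_0$ or $\delta_1$. We choose $\vartheta$ with $C\vartheta\le\frac14$, and then $\delta_0$ so small that $C\vartheta^{-n-2}\delta_0^{\gamma_1}\le\frac14$. This determines $\delta_1$, and finally $\delta$.
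\end{proof}

\subsection{\bf Iteration of the decay estimate}
Define
\[
\bP(\rho)=\fd(Q_\rho)+\int_0^\rho\fd(Q_\varrho)\frac{d\varrho}\varrho .
\]
We have $\fd(Q_\varrho)\le2^{n+1}\fd(Q_{\varrho'})$ for $\varrho\le\varrho'\le2\varrho$. Hence, for $\rho'\le\rho$ and $\vartheta\le\frac12$,
\begin{equation}\label{Pfacts}
\bP(\rho')+\sum_{j\ge0}\fd(Q_{\vartheta^j\rho})\le c\bP(\rho),\qquad\bP(\rho)\le c\int_0^{2\rho}\fd(Q_\varrho)\frac{d\varrho}\varrho .
\end{equation}

\begin{lemma}\label{lem:nondeg}
For $K\ge1$ and $\varepsilon>0$ there is $\delta=\delta(\data,K,\varepsilon)>0$ such that if $K^{-1}\le|P|\le K$ and
\begin{equation}\label{close}
\Big(\fint_{Q_\rho}|\bA-P|^\theta\,dz\Big)^{1/\theta}+\bP(\rho)\le\delta ,
\end{equation}
then $z_0$ is a Lebesgue point of $\bA$ and $|\bA(z_0)-P|\le\varepsilon$.
\end{lemma}
\begin{proof}
Take $\vartheta$ and $C_1$ from Proposition \ref{prop:decay} for the constant $2K$. Let $P_j$, $E_j$ and $\fd_j$ be the mean of $\bA$, the excess and the value of $\fd$ on $Q_{\vartheta^j\rho}$. Then
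\[
|P_0-P|\le\delta,\qquad E_0\le2\delta,\qquad|P_{j+1}-P_j|\le\vartheta^{-n-2}E_j .
\]
Suppose that the proposition applies for all $j<J$. Summing its conclusion and using \eqref{Pfacts}, we get
\[
\sum_{j\le J}E_j\le2E_0+2C_1\sum_{j\geq0}\fd_j\le C\delta,\qquad|P_J-P|\le C\delta,
\]
with $C=C(\data,K)$. If $\delta$ is small, the proposition then applies for $j=J$ as well. By induction these bounds hold for every $J$. Hence $E_j\to0$, and $P_j$ converges to a matrix within $C\delta$ of $P$.
\end{proof}

We now remove the lower bound on $|P|$.

\begin{proposition}\label{prop:stable}
For $M_0\ge1$ and $\kappa\in(0,1]$ there is $\delta=\delta(\data,M_0,\kappa)>0$ such that $|P|\le M_0$ and \eqref{close} imply
\[
\limsup_{\varrho\to0}\fint_{Q_\varrho}|\bA-P|\,dz\le\kappa .
\]
\end{proposition}
\begin{proof}
If $|P|\ge\kappa/8$, we apply Lemma \ref{lem:nondeg} with $K=\max\{M_0,8/\kappa\}$. So let $|P|<\kappa/8$. Let $\delta'\le\kappa/8$ be the constant of Lemma \ref{lem:nondeg} for $K=4/\kappa$ and $\varepsilon=\kappa/8$. Let $\vartheta$ be given by Corollary \ref{cor:flat} for the flux bound $1$ and the tolerance $\delta'/2$.

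The function $m(\varrho)=\fint_{Q_\varrho}|\bA|\,dz$ is continuous. If $\delta\le\vartheta^{n+2}\kappa/8$, then $m<\kappa/2$ on $[\vartheta\rho,\rho]$. If $m<\kappa/2$ on all of $(0,\rho]$, the claim holds. Otherwise there is a largest radius $\varrho_*<\vartheta\rho$ with $m(\varrho_*)=\kappa/2$.

In this case $m(\varrho_*/\vartheta)\le1$. For small $\delta$, we can apply Corollary \ref{cor:flat} on $Q_{\varrho_*/\vartheta}$ by \eqref{Pfacts}. It gives a matrix $P'$ with
\[
\Big(\fint_{Q_{\varrho_*}}|\bA-P'|^\theta\,dz\Big)^{1/\theta}+\bP(\varrho_*)\le\frac{\delta'}2+c\delta\le\delta' .
\]
Since $m(\varrho_*)=\kappa/2$, we have $3\kappa/8\le|P'|\le5\kappa/8$. By Lemma \ref{lem:nondeg}, $z_0$ is a Lebesgue point of $\bA$ and $|\bA(z_0)|\le3\kappa/4$. Thus $|\bA(z_0)-P|\le\kappa$.
\end{proof}

\section{\bf Proofs of the main results}\label{sec:proofs}

\subsection{\bf Proof of Theorem \ref{thm:intrinsic}}
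Let $\mathcal T(x,t)=(x_0+rx,\,t_0+\lambda r^2t/g(z_0,\lambda))$, and define
\[
\tilde u=\frac{u\circ\mathcal T}{\lambda r},\qquad\tilde g(z,\tau)=\frac{g(\mathcal Tz,\lambda\tau)}{g(z_0,\lambda)},\qquad\tilde\mu(F)=\frac{\mu(\mathcal TF)}{\lambda r^{n+1}} .
\]
A change of variables shows that $\tilde u$ satisfies the system and \eqref{adm} in $Q_1(0)$ with $\tilde g$ and $\tilde\mu$. We drop the tildes and take $\bar g=g(0,\cdot)$, so that $\bar g(1)=1$. By \eqref{small} and \eqref{Pfacts}, $\bP(\frac12)\le c\delta$. For small $\delta$ this gives $\frac12\le g(z,1)\le2$ in $Q_{1/2}$. The other conditions in \eqref{classG} are scale invariant, so $g(z,\cdot)\in\cG$ there.

Under either alternative in \eqref{alt},
\[
\fint_{Q_{1/4}}|\bA|\,dz\le M_0=M_0(\data).
\]
For the first alternative this is immediate. For the second it follows from Lemma \ref{lem:apriori}, applied on $Q_{1/2}$ after subtracting a constant. If $\delta$ is small, Corollary \ref{cor:flat} and Proposition \ref{prop:stable} with $\kappa=1$ give
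\begin{equation}\label{bounded}
\limsup_{\varrho\to0}\fint_{Q_\varrho}|\bA|\,dz\le C_0(\data,M_0)+1 .
\end{equation}

By \eqref{Pfacts}, $\bP(\varrho)\to0$ as $\varrho\to0$. In view of \eqref{bounded}, the same two results apply on sufficiently small cylinders for any $\kappa\in(0,1]$. They give matrices $P_\kappa$ with
\[
\limsup_{\varrho\to0}\fint_{Q_\varrho}|\bA-P_\kappa|\,dz\le\kappa .
\]
Then $|P_\kappa-P_{\kappa'}|\le\kappa+\kappa'$. Hence $0$ is a Lebesgue point of $\bA$, and $|\bA(0)|\le C_0+1$.

Let $\xi_0=\bar\cA^{-1}(\bA(0))$, so that $|\xi_0|\le c$. Since $\fo(Q_\varrho)\to0$ and $\bar\cA^{-1}$ is continuous, for each $\varepsilon>0$ there is $\varepsilon'>0$ such that, near the origin, $|\bA-\bA(0)|\le\varepsilon'$ implies $|\nabla u-\xi_0|\le\varepsilon$. Together with \eqref{elem}, this yields
\[
|\nabla u-\xi_0|\le\varepsilon+C(\varepsilon')|\bA-\bA(0)|\qquad\text{near the origin}.
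\]
Thus $0$ is a Lebesgue point of $\nabla u$ with value $\xi_0$. Scaling back completes the proof. \qed

\subsection{\bf Proof of Theorem \ref{thm:model}}
Let $\delta$ be half the constant of Theorem \ref{thm:intrinsic}, and put $\varsigma=\sigma/(n+\sigma)$. For $\lambda\ge1$ we have $g(z_0,\lambda)\ge\lambda^{p-1}\ge\lambda$, so $Q_\varrho^\lambda(z_0)\subset Q_\varrho(z_0)$ for every $\varrho$. We apply Theorem \ref{thm:intrinsic} with the radius
\[
\rho=\epsilon\lambda^{-\varsigma},
\]
where $\epsilon>0$ is to be chosen. For large $\lambda$ we have $\rho\le r$. The H\"older continuity of $a$ and $b$ gives
\begin{equation}\label{Dmodel}
\begin{aligned}
\bD_\lambda(z_0,\rho)&\le C\big(\rho^\alpha\lambda^{q-p}+\rho^\beta\lambda^{s-p}\big)\\
&=C\big(\epsilon^\alpha\lambda^{q-p-\alpha\varsigma}+\epsilon^\beta\lambda^{s-p-\beta\varsigma}\big),
\end{aligned}
\end{equation}
with $C=C(\alpha,\beta,[a]_\alpha,[b]_\beta)$. Let
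\[
\Theta(\rho)=|B_1|^{-1/\sigma}\sup_{x\in\Omega}\,\esssup_t\|u(\cdot,t)\|_{L^\sigma(B_\rho(x)\cap\Omega)} .
\]
By H\"older's inequality, $\fint_{B_\rho(x_0)}|u|\,dx\le\rho^{-n/\sigma}\Theta(\rho)$. So the second alternative in \eqref{alt} holds with $y=0$ as soon as
\begin{equation}\label{Theta}
\Theta(\rho)\le\lambda\rho^{1+n/\sigma}=\epsilon^{1/\varsigma}.
\end{equation}

Suppose first that the inequalities \eqref{gap} are strict. We fix $\epsilon$, in terms of $\|u\|_{L^\infty(L^\sigma)}$, so that \eqref{Theta} holds. Then \eqref{Dmodel} is at most $\delta$ for $\lambda\ge\lambda_0$.

Suppose next that equality is allowed and $u\in C([0,T];L^\sigma)$ with $\sigma<\infty$. We fix $\epsilon$ so that \eqref{Dmodel} is at most $\delta$ for all $\lambda\ge1$. The set $\{u(\cdot,t):0\le t\le T\}$ is compact in $L^\sigma$, so $\Theta(\rho)\to0$ as $\rho\to0$. Hence \eqref{Theta} holds for $\lambda\ge\lambda_0$.

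In both cases, $\bI^\mu_\lambda(z_0,r)\le\delta\lambda$ implies \eqref{small}, and \eqref{implication} follows. Since $\bI_\lambda^\mu\le\bI^\mu$, the choice $\lambda=\lambda_0+\bI^\mu(z_0,r)/\delta$ gives \eqref{linear}. \qed

\subsection{\bf Proof of Theorem \ref{thm:cont}}
By \eqref{linear} and the first line of \eqref{Dmodel}, case (i) is contained in case (ii). In case (ii), let $\bP(z_0;\rho)$ denote $\bP(\rho)$ for the center $z_0$ and the reference function $\bar g=g(z_0,\cdot)$. Since $Q_{\rho/\sqrt L}(z_0)\subset Q^1_\rho(z_0)$, the hypotheses and \eqref{Pfacts} show that $\bP(z_0;\rho)\to0$ as $\rho\to0$, locally uniformly in $z_0$.

Fix $z_1\in\Omega_T$ and $\kappa\in(0,1]$, and let $M_0\geq1$ bound $|\bA|$ near $z_1$. Let $\delta$ be given by Proposition \ref{prop:stable} for the constants $C_0(\data,M_0)$ and $\kappa$. By Corollary \ref{cor:flat}, there are arbitrarily small radii $\rho$ and matrices $P$ with $|P|\le C_0$ such that
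\[
\Big(\fint_{Q_{2\rho}(z_1)}|\bA-P|^\theta\,dz\Big)^{1/\theta}\le2^{-n-3}\delta .
\]
If $\rho$ is small enough, then \eqref{close} holds on $Q_\rho(z_0)\subset Q_{2\rho}(z_1)$ for every $z_0\in Q_\rho(z_1)$. Hence $|\bA-P|\le\kappa$ a.e.\ in $Q_\rho(z_1)$.

As $z_1$ and $\kappa$ are arbitrary, $\bA$ has a continuous representative. The assumption on $\bD_1$ makes $g$ continuous. Therefore $\nabla u=\cA(z,\cdot)^{-1}(\bA)$ is continuous as well. \qed

\subsection{\bf Proof of Theorem \ref{thm:exist}}
Extend $\mu$ by zero, and let $\mu_k$ be the restrictions to $\Omega_T$ of its mollifications. Then $\|\mu_k\|_{L^1}\le|\mu|(\Omega_T)$. Moreover, $\int\phi\cdot\mu_k\,dz\to\int\phi\cdot d\mu$ for bounded continuous $\phi$, and $\limsup_k\int\eta|\mu_k|\,dz\le\int\eta\,d|\mu|$ for $0\le\eta\in C_0^\infty(\Omega_T)$.

The functions $g_k=g+\tau^{s-1}/k$ satisfy \eqref{classG} with $L+s^2$ in place of $L$. By the theory of monotone operators \cite{Li}, the system with $g_k$ and $\mu_k$ has a weak solution
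\[
u_k\in C([0,T];L^2(\Omega,\mr^N))\cap L^s(0,T;W_0^{1,s}(\Omega,\mr^N)),\qquad u_k(\cdot,0)=0 .
\]
It is admissible by Lemma \ref{lem:weak}(i). We test with $\varphi(|u_k|)u_k/|u_k|$, where $\varphi(\tau)=1-(1+\tau)^{-\gamma}$, and use \eqref{sign}. This gives
\[
\sup_t\int_\Omega|u_k|\,dx+\int_{\Omega_T}|\nabla u_k||\bA_k|(1+|u_k|)^{-1-\gamma}\,dz\le C
\]
uniformly in $k$. Extend $u_k$ by zero to a ball containing $\Omega$. Then \eqref{GN}, \eqref{pointwise} and \eqref{elem} bound $u_k$, $\nabla u_k$ and $\bA_k$ in $L^{\theta_1}(\Omega_T)$.

Proposition \ref{prop:comp} yields an admissible limit $u$. By the global bounds, the convergences hold in $L^\theta(\Omega_T)$. So $u$ lies in the stated spaces, and we may pass to the limit with test functions in $C_0^\infty(\Omega\times[0,T),\mr^N)$. \qed

\subsection{\bf Sharpness of the gap condition}
It suffices to consider two phases and $N=1$. We shift the time interval to $(-1,1)$.

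\begin{proposition}\label{prop:sharp}
Let $p\ge2$, $1\le\sigma\le\infty$, $\alpha\in(0,1]$, $q>p+\frac{\sigma\alpha}{n+\sigma}$ and $b=0$. There is $C=C(n,p,q,\alpha)$ with the following property. For all $c_*,\lambda_*\ge1$ and $\delta_*>0$ there are a coefficient $0\le a\le1$ with $[a]_\alpha\le1$, a datum $\mu\in L^1(Q_1)$, a weak solution $u$ to \eqref{model} in $Q_1$ with bounded continuous gradient, a point $z_0\in Q_{1/2}$ and $\lambda\ge\lambda_*$, such that
\[
\|u\|_{L^\infty(L^\sigma)}+\|\bA\|_{L^1}+\|\mu\|_{L^1}\le C,\qquad\bI^\mu_\lambda(z_0,\tfrac12)\le\delta_*\lambda,\qquad|\nabla u(z_0)|>c_*\lambda .
\]
If $p=2$, then in addition $\bI^\mu_\lambda(z_0,\frac12)=\bI^\mu(z_0,\frac12)$.
\end{proposition}
\begin{proof}
For small $\varepsilon>0$ let
\[
a(x)=\big||x|-\varepsilon\big|^\alpha,\qquad\ell=\varepsilon^{-1-n/\sigma},\qquad\Gamma=\varepsilon^\alpha\ell^{q-p},\qquad F=\Gamma\ell^{p-1},\qquad T_0=\frac{\ell\varepsilon^2}F .
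\]
The assumption on $q$ means that $\Gamma\to\infty$ as $\varepsilon\to0$. Let $\zeta(t)=\min\{1,(2-2|t|)_+\}$. Take $\eta\in C_0^\infty((\frac12,2))$ with $0\le\eta\le1$ and $\eta=1$ on $[\frac34,\frac54]$. Write $g_r(\tau)=\tau^{p-1}+|r-\varepsilon|^\alpha\tau^{q-1}$, and define
\[
J(r,t)=F\,\zeta\Big(\frac t{T_0}\Big)\eta\Big(\frac r\varepsilon\Big)\Big(\frac\varepsilon r\Big)^{n-1},\qquad u(x,t)=\int_{|x|}^\infty g_r^{-1}\big(J(r,t)\big)\,dr .
\]
Then $\bA=-J(|x|,t)\,x/|x|$, and we set $\mu=u_t-\dv\bA$.

We have $g_r^{-1}(J)\le(J/|r-\varepsilon|^\alpha)^{1/(q-1)}$, $F=\varepsilon^\alpha\ell^{q-1}$ and $\alpha<q-1$. Hence $0\le u\le C\ell\varepsilon$. Also $u=0$ for $|x|\ge2\varepsilon$, so $\|u\|_{L^\infty(L^\sigma)}\le C$.

For fixed $x$, the function $u$ is absolutely continuous in $t$ and monotone on each side of $t=0$. Thus $\int|u_t|\,dt\le C\ell\varepsilon$. Furthermore, $\dv\bA=0$ for $\frac34\varepsilon<|x|<\frac54\varepsilon$, and
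\[
\|\dv\bA\|_{L^1}+\varepsilon^{-1}\|\bA\|_{L^1}\le CF\varepsilon^{n-1}T_0=C\ell\varepsilon^{n+1}\le C .
\]
This proves the bounds on the norms.

Let $z_0=(x_0,0)$ with $|x_0|=\varepsilon$. The estimates above show that
\begin{equation}\label{massbound}
|\mu|\big(B_\rho(x_0)\times\mr\big)\le C\ell\varepsilon\rho^n\qquad\text{for every }\rho>0 .
\end{equation}
Since $a(x_0)=0$, we have $|\nabla u(z_0)|=\ell\,\Gamma^{1/(p-1)}$, and $Q^\lambda_\rho(z_0)$ has time length $2\lambda^{2-p}\rho^2$. Put
\[
\lambda=\frac{|\nabla u(z_0)|}{2c_*},\qquad\rho_*=\Big(\frac{T_0\lambda^{p-2}}2\Big)^{1/2}=C(c_*)\,\varepsilon\,\Gamma^{-\frac1{2(p-1)}} .
\]
For small $\varepsilon$ we have $\lambda\ge\lambda_*$ and $\rho_*<\varepsilon/4$, so $\mu$ vanishes on $Q^\lambda_{\rho_*}(z_0)$. By \eqref{massbound},
\[
\bI_\lambda^\mu(z_0,\tfrac12)\le\frac{C\ell\varepsilon}{\rho_*}\le C(c_*)\,\lambda\,\Gamma^{-\frac1{2(p-1)}} .
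\]
This is at most $\delta_*\lambda$ when $\varepsilon$ is small. If $p=2$, then $Q^\lambda_\rho(z_0)=Q_\rho(z_0)$, which gives the last assertion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} E.~Acerbi and N.~Fusco. Semicontinuity problems in the calculus of variations. {\em Arch. Rational Mech. Anal.}, 86:125--145, 1984.

\bibitem{Bar} P.~Baroni. Potential theory for double phase equations with measure data. arXiv:2611.22684, 2026.

\bibitem{BCM} P.~Baroni, M.~Colombo, and G.~Mingione. Regularity for general functionals with double phase. {\em Calc. Var. Partial Differential Equations}, 57:Paper No. 62, 2018.

\bibitem{BG} L.~Boccardo and T.~Gallou\"et. Non-linear elliptic and parabolic equations involving measure data. {\em J. Funct. Anal.}, 87:149--169, 1989.

\bibitem{BCDKS} D.~Breit, A.~Cianchi, L.~Diening, T.~Kuusi, and S.~Schwarzacher. Pointwise Calder\'on-Zygmund gradient estimates for the $p$-Laplace system. {\em J. Math. Pures Appl.}, 114:146--190, 2018.

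\bibitem{BDS} M.~Bul\'i\v{c}ek, L.~Diening, and S.~Schwarzacher. Existence, uniqueness and optimal regularity results for very weak solutions to nonlinear elliptic systems. {\em Anal. PDE}, 9:1115--1151, 2016.

\bibitem{BGSW} M.~Bul\'i\v{c}ek, P.~Gwiazda, J.~Skrzeczkowski, and J.~Wo\'znicki. Non-Newtonian fluids with discontinuous-in-time stress tensor. {\em J. Funct. Anal.}, 285, 2023. arXiv:2209.10695.

\bibitem{CKW} I.~Chlebicka, M.~Kim, and M.~Weidner. Gradient Riesz potential estimates for a general class of measure data quasilinear systems. arXiv:2307.15525, 2023.

\bibitem{CM} M.~Colombo and G.~Mingione. Regularity for double phase variational problems. {\em Arch. Ration. Mech. Anal.}, 215:443--496, 2015.

\bibitem{CT} M.~Colombo and R.~Tione. Non-classical solutions of the $p$-Laplace equation. {\em J. Eur. Math. Soc.}, 2025.

\bibitem{DO} C.~De~Filippis and J.~Oh. Regularity for multi-phase variational problems. {\em J. Differential Equations}, 267:1631--1670, 2019.

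\bibitem{DF} E.~DiBenedetto and A.~Friedman. H\"older estimates for nonlinear degenerate parabolic systems. {\em J. Reine Angew. Math.}, 357:1--22, 1985.

\bibitem{DSSV} L.~Diening, S.~Schwarzacher, B.~Stroffolini, and A.~Verde. Parabolic Lipschitz truncation and caloric approximation. {\em Calc. Var. Partial Differential Equations}, 56:Paper No. 120, 2017.

\bibitem{DHM} G.~Dolzmann, N.~Hungerb\"uhler, and S.~M\"uller. Non-linear elliptic systems with measure-valued right hand side. {\em Math. Z.}, 226:545--574, 1997.

\bibitem{DZ} H.~Dong and H.~Zhu. Gradient estimates for singular parabolic $p$-Laplace type equations with measure data. {\em Calc. Var. Partial Differential Equations}, 61, 2022. arXiv:2111.03050.

\bibitem{DM} F.~Duzaar and G.~Mingione. Gradient estimates via non-linear potentials. {\em Amer. J. Math.}, 133:1093--1149, 2011.

\bibitem{Eid} S.~D. Eidelman. {\em Parabolic systems}. North-Holland, Amsterdam, 1969.

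\bibitem{FR} E.~B. Fabes and N.~M. Rivi\`ere. Singular integrals with mixed homogeneity. {\em Studia Math.}, 27:19--38, 1966.

\bibitem{Gal} G.~P. Galdi. {\em An introduction to the mathematical theory of the Navier-Stokes equations}. Second edition, Springer, New York, 2011.

\bibitem{KO24} B.~Kim and J.~Oh. Higher integrability for weak solutions to parabolic multi-phase equations. {\em J. Differential Equations}, 409:223--298, 2024.

\bibitem{KO26} B.~Kim and J.~Oh. Interpolative refinement of gap bound conditions for singular parabolic double phase problems. arXiv:2601.01571, 2026.

\bibitem{KOS} B.~Kim, J.~Oh, and A.~Sen. Parabolic Lipschitz truncation for multi-phase problems: the degenerate case. arXiv preprint, 2025.

\bibitem{KKM} W.~Kim, J.~Kinnunen, and K.~Moring. Gradient higher integrability for degenerate parabolic double-phase systems. {\em Arch. Ration. Mech. Anal.}, 247:Paper No. 79, 2023.

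\bibitem{KKS} W.~Kim, J.~Kinnunen, and L.~S\"arki\"o. Lipschitz truncation method for the parabolic double-phase system and applications. {\em J. Funct. Anal.}, 288, 2025.

\bibitem{KL} J.~Kinnunen and J.~L. Lewis. Very weak solutions of parabolic systems of $p$-Laplacian type. {\em Ark. Mat.}, 40:105--132, 2002.

\bibitem{KM13} T.~Kuusi and G.~Mingione. Linear potentials in nonlinear potential theory. {\em Arch. Ration. Mech. Anal.}, 207:215--246, 2013.

\bibitem{KMsing} T.~Kuusi and G.~Mingione. Gradient regularity for nonlinear parabolic equations. {\em Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)}, 12:755--822, 2013.

\bibitem{KM14} T.~Kuusi and G.~Mingione. Riesz potentials and nonlinear parabolic equations. {\em Arch. Ration. Mech. Anal.}, 212:727--780, 2014.

\bibitem{KMb} T.~Kuusi and G.~Mingione. Borderline gradient continuity for nonlinear parabolic systems. {\em Math. Ann.}, 360:937--993, 2014.

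\bibitem{KM18} T.~Kuusi and G.~Mingione. Vectorial nonlinear potential theory. {\em J. Eur. Math. Soc.}, 20:929--1004, 2018.

\bibitem{Li} J.-L. Lions. {\em Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}. Dunod, Paris, 1969.

\bibitem{Mu} S.~M\"uller. Variational models for microstructure and phase transitions. In {\em Calculus of variations and geometric evolution problems}, Lecture Notes in Math. 1713, pages 85--210. Springer, Berlin, 1999.

\bibitem{Nir} L.~Nirenberg. On elliptic partial differential equations. {\em Ann. Scuola Norm. Sup. Pisa (3)}, 13:115--162, 1959.

\bibitem{Oh} J.~Oh. Gradient regularity without gap conditions for parabolic double phase systems with coefficients depending only on time. arXiv:2611.13529, 2026.

\bibitem{OSS} J.~Ok, G.~Scilla, and B.~Stroffolini. Regularity theory for parabolic systems with Uhlenbeck structure. {\em J. Math. Pures Appl.}, 182:116--163, 2024.

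\bibitem{SY} K.~Song and Y.~Youn. Gradient estimates for degenerate elliptic measure data problems with double phase. arXiv:2605.02470, 2026.

\bibitem{SYZ} K.~Song, Y.~Youn, and A.~Zatorska-Goldstein. Gradient estimates for singular elliptic measure data problems with double phase. arXiv:2605.18235, 2026.

\bibitem{Zh} V.~V. Zhikov. Averaging of functionals of the calculus of variations and elasticity theory. {\em Izv. Akad. Nauk SSSR Ser. Mat.}, 50:675--710, 1986.

\end{thebibliography}
\end{document}
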